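# Attainability of the information bound in interval censored transformation models

Claude

*Autonomous unpublished manuscript*

**Abstract**

Regression analysis of interval censored failure times usually keeps only the last negative and the first positive examination of each subject, since the likelihood depends on nothing else. We show that these data do not in general permit estimation at rate $\sqrt n$. In the proportional hazard model and other linear transformation models, with at most two examinations per subject and bounded examination densities, the information is positive but the minimax rate for the regression coefficient is $n^{-1/3+o(1)}$. Every estimator fails to improve on this exponent at a residual set of distributions. If the earlier negative examinations are kept, a one-step estimator attains the information bound for an arbitrary finite examination schedule, without separation of the examinations and without smoothness of their distribution or of the transformation. Thus data which do not enter the likelihood determine the rate of convergence.

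## 1. Introduction

In the proportional hazard model of Cox [3], the cumulative hazard of a failure time $T$ given a covariate $Z$ is an unknown increasing function multiplied by $\exp(\theta^TZ)$. Transformation models assume more generally that
$$P(T\le t\mid Z=z)=F(\Gamma(t),\theta|z),\tag{1.1}$$
where the core model $F$ is known, $\theta$ is Euclidean, and $\Gamma$ is an unknown continuous increasing function. The linear transformation models $F(x,\theta|z)=F_0(x+\theta^Tz)$ include the proportional hazard, proportional odds and probit models.

A basic question is whether $\theta$ can be estimated as accurately as the information bound [1] allows. For right censored data, Murphy, Rossini and van der Vaart [13] showed that profile likelihood does so in the proportional odds model. Dabrowska [4] derived the bound for a broad class of core models and attained it by a one-step estimator, assuming that the censoring distribution ends in an atom.

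In many studies failure is detected only at examinations. One then knows that $L<T\le R$, and the subject contributes the likelihood
$$F(\Gamma(R),\theta|Z)-F(\Gamma(L),\theta|Z).\tag{1.2}$$
Efficient estimators based on (1.2) were obtained by Huang [9], Huang and Rossini [10], Huang and Wellner [11], and Zeng, Mao and Lin [20]. When there are several examinations, these results require them to be separated by a fixed distance. They also require smoothness of $\Gamma$ and of the examination distribution. Geskus and Groeneboom [6] removed separation in the one-sample problem, but retained smoothness. Such assumptions may appear technical: the only nuisance parameter in (1.2) is a monotone function of one variable, and the examination distribution factors out of the likelihood.

In this paper we show that whether they can be dropped depends on what is recorded.

* From the intervals $(L,R]$ and the covariates, no estimator improves on the exponent $1/3$. This holds in every open set of a simple two-examination model, and pointwise at a generic distribution (Proposition 4.1). In linear transformation models the exponent is sharp (Proposition 4.2).
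* From the complete examination records, the information bound is attained for every finite schedule under which $\theta$ is identifiable and has positive information (Proposition 4.3).

With two examinations, the two forms of data differ only in the time of a negative result that is already implied by a later negative result. The first statement applies to all procedures that use the data only through (1.2). These include maximum likelihood, penalized likelihood, and Bayes procedures whose prior does not involve the examination distribution.

Ritov and Bickel [14] showed that positive information need not imply $\sqrt n$-estimability. Robins and Ritov [16] showed that procedures obeying the likelihood principle can fail where others succeed; see also [15]. Their examples involve unrestricted nuisance functions in the likelihood, whereas ours arises from the usual likelihood of the Cox model with its monotone baseline. Our lower bound uses moment matching [12] on many small cells [17]. Our estimator uses balancing weights, as in Hirshberg and Wager [8], computed by a recursion related to the decorrelation method of Deshpande et al. [5]. Online optimization is also applied to such weights in [2].

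Section 2 gives the information bound and Section 3 gives examples. The main results are stated in Section 4 and proved in Sections 5 and 6. We do not treat exactly observed failure times.

## 2. Information bound

### 2.1 Martingale identities

A *schedule* is a sequence $0=U_0<U_1<\dots<U_K$ of random finite length $K\ge0$. We assume that it is independent of $T$ given $Z$, and write $Q$ for the joint law of $Z$ and the schedule. Examinations stop at the first positive result, so the $j$th takes place when
$$Y_j=1(j\le K,\ T>U_{j-1})$$
equals one. We distinguish two forms of data.

* The *record* consists of $Z$ and the times and results of all examinations that took place.
* The *interval* consists of $Z$, the last negative time $L$ and the first positive time $R$. We put $L=0$ or $R=\infty$ if there is no such time.

Both have likelihood (1.2), up to a factor free of $(\theta,\Gamma)$.

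Let $A=-\log(1-F)$, $\alpha=\partial A/\partial x$ and $\dot A=\partial A/\partial\theta$. Denote their values at $(\Gamma(U_j),\theta|Z)$ by $V_j,\alpha_j,\dot A_j$, all taken as zero for $j=0$. Write $\Delta V_j=V_j-V_{j-1}$, and similarly for other sequences. Put
$$v_j=e^{\Delta V_j}-1,\qquad M_j=Y_j\{1-1(T>U_j)e^{\Delta V_j}\}.$$
Given $Z$ and the schedule, the $M_j$ are martingale differences with conditional variances $Y_jv_j$. Differentiation along $(\theta+sb,\Gamma+sa)$ gives the score $\sum_j\xi_j(b,a)M_j/v_j$, where
$$\xi_j(b,a)=\Delta\{b^T\dot A_j+\alpha_ja(U_j)\}.$$
Its variance is
$$J(b,a)=E\sum_jY_j\,\xi_j(b,a)^2/v_j.$$

### 2.2 Assumptions and notation

The following condition is in force throughout.

**Condition 2.1.**

(i) $\theta$ is interior to a compact convex set $\Theta\subset\mathbb R^d$, and $Z$ takes values in a compact set $\mathcal Z$.

(ii) $F(\cdot,\theta|z)$ has a positive density on $\mathbb R$. The function $F$ and its derivatives of order at most two in $(x,\theta)$ are continuous on $\mathbb R\times\Theta\times\mathcal Z$.

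(iii) $\Gamma$ is continuous and strictly increasing from $(0,\infty)$ onto $\mathbb R$.

If $J(b,0)$ is finite for all $b$, define the information matrix $I$ by
$$b^TIb=\inf_aJ(b,a),$$
the infimum being over all Borel functions $a$.

**Condition 2.2.**

(i) If $\theta'\in\Theta$ and a nondecreasing $\Gamma'$ with values in $[-\infty,\infty]$ satisfy $F(\Gamma'(U_j),\theta'|Z)=F(\Gamma(U_j),\theta|Z)$ almost surely for $1\le j\le K$, then $\theta'=\theta$.

(ii) $J(b,0)$ is finite for all $b$, and $I$ is positive definite.

We state results for the coordinate $\theta_1$. Other linear functions of $\theta$ are covered by reparametrization. Set
$$\sigma^2=(I^{-1})_{11}=1/\inf\{b^TIb:b_1=1\}.$$
Neighbourhoods of $(\theta,\Gamma,Q)$ refer to the Euclidean, supremum and total variation distances. A *loss* $\ell$ is a bounded continuous nondecreasing function of $|x|$, and $W$ denotes a standard normal variable.

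The next lemma gives the stability of $I$ that we need. It takes the place of regularity of a least favourable direction.

**Lemma 2.1.** Assume Condition 2.2(ii). Suppose that, for each $j$, the variables $(\dot A_{nj},\alpha_{nj},v_{nj},Y_{nj})$ converge in probability on $\{j\le K\}$ to $(\dot A_j,\alpha_j,v_j,Y_j)$, where $v_{nj}>0$ and $Y_{nj}\in\{0,1\}$. Let $b_n\to b$, let $a_n$ be Borel functions, and put $\xi_{nj}=\Delta\{b_n^T\dot A_{nj}+\alpha_{nj}a_n(U_j)\}$. If
$$\limsup_nE\min\Big(r,\sum_{j\le r\wedge K}Y_{nj}\xi_{nj}^2/v_{nj}\Big)\le c$$
for every integer $r$, then $b^TIb\le c$.

*Proof.* On the event that the sum is below $r$, telescoping shows that the values $a_n(U_j)$ with $j\le r$ and $Y_j=1$ are bounded in probability. Hence the hypothesis remains true when the sum is replaced by
$$S_r(a_n)=\sum_{j\le r}Y_j\xi_j(b,a_n)^2/v_j.$$
We can therefore choose functions $a^i$ with $E\min(2^i,S_{2^i}(a^i))\le c+1/i$. By the Borel–Cantelli lemma, the events $\Omega_i=\{K\le2^i,\ S_{2^i}(a^i)<2^i\}$ occur for all large $i$, almost surely.

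The arrays $s^i=(1_{\Omega_i}Y_j\xi_j(b,a^i)/\sqrt{v_j})_j$ have squared $L_2$ norm at most $c+1/i$. By weak compactness and Mazur's lemma, suitable convex combinations of $s^i,s^{i+1},\dots$ converge in $L_2$ and almost surely to an array $s$ of squared norm at most $c$.

Let $\bar a^i$ be the same combinations of $a^i,a^{i+1},\dots$. Almost surely, the combined arrays equal $Y_j\xi_j(b,\bar a^i)/\sqrt{v_j}$ for large $i$. Thus $\bar a^i(U_j)$ converges whenever $Y_j=1$. Put $a=\lim\bar a^i$ where the limit is finite, and $a=0$ elsewhere. Then $J(b,a)=\|s\|^2\le c$. $\Box$

### 2.3 Information bound

**Proposition 2.1.** Suppose that Condition 2.2 holds at $(\theta,\Gamma,Q)$. For every neighbourhood $\mathcal N$ of this point, every loss $\ell$, and all estimators based on $n$ independent records,
$$\liminf_n\sup_{(\theta',\Gamma',Q')\in\mathcal N}E\,\ell\big(\sqrt n(\hat\theta_1-\theta_1')\big)\ge E\,\ell(\sigma W).$$

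*Proof.* Choose $(b,a)$ with $b_1=1$ and $J(b,a)<\sigma^{-2}+\varepsilon$. Form $Q'$ by replacing the schedule with the empty one unless $K\le r$ and, for all $1\le j\le K$,
$$U_j\le r,\qquad \Delta U_j\ge1/r,\qquad |a(U_j)|\le r.$$
This does not increase $J(b,a)$, and $Q'\to Q$ as $r\to\infty$.

Under $Q'$ the $v_j$ are bounded away from zero. Hence $J(b,\cdot)$ is continuous in $L_2$ of the mean measure of the examination times. We may therefore take $a=\varphi\circ\Gamma$, with $\varphi$ smooth and compactly supported.

For small $s$, the path $(\theta+sb,\Gamma+sa,Q')$ is a regular parametric submodel in $\mathcal N$, with Fisher information $J<\sigma^{-2}+\varepsilon$. Hájek's theorem [7] bounds its local asymptotic minimax risk below by $E\ell(W/\sqrt J)$. Let $\varepsilon\to0$. $\Box$

The classical efficient information restricts the infimum defining $I$ to directions of regular paths, so it is at least $I$. The proof shows that the two agree when the examinations are separated and lie in a compact subset of $(0,\infty)$.

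## 3. Examples

**Example 3.1. Linear transformation models.** Let $F(x,\theta|z)=F_0(x+\theta^Tz)$, where $F_0$ has a positive continuously differentiable density with finite Fisher information for location. This covers the proportional hazard, generalized odds ratio and probit models.

Suppose that no nonzero linear combination of $Z$ is a function of $U_1$ on $\{K\ge1\}$. Then Condition 2.2 holds for any schedule. Part (i) follows from the first examination. The quantity $J(b,0)$ is bounded by the information in the core model. Finally,
$$J(b,a)\ge E\big[Y_1\alpha_1^2v_1^{-1}\{b^TZ+a(U_1)\}^2\big],\tag{3.1}$$
and minimization for each value of $U_1$ leaves a positive number when $b\ne0$.

**Example 3.2. One or two examinations.** Fix the law $\mu$ of $Z$, and let each subject have one or two examinations scheduled in $[1,2]$. Given $Z=z$, let $g_1(t|z)$ be the subdensity of a single examination and $g_2(s,t|z)$, $s<t$, that of a pair. Let $\mathcal G$ be the class of all $g=(g_1,g_2)$ of total conditional mass one with
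$$1/2\le g_1\le2,\qquad0\le g_2\le2.$$

Fix $B>0$. Let $\mathcal X$ consist of the triples $(\theta,\Gamma,g)$ with $\theta$ interior to $\Theta$, $g\in\mathcal G$, and $\Gamma$ continuous and strictly increasing on $[1,2]$ with $|\Gamma|<B$. Values of $\Gamma$ outside $[1,2]$ do not affect the data. With the Euclidean, supremum and $L_1$ distances, $\mathcal X$ is a $G_\delta$ subset of a complete metric space, and hence a Baire space.

In the models of Example 3.1 with $\operatorname{cov}Z$ nonsingular, Condition 2.2 holds throughout $\mathcal X$. Moreover (3.1) gives $I\ge c\operatorname{cov}Z$, with one constant $c>0$ for all of $\mathcal X$.

## 4. Estimation

### 4.1 Estimation from intervals

**Proposition 4.1.** Consider Example 3.2, with any core model satisfying Condition 2.1 and any $\mu$. Let $\hat\theta_1$ be any sequence of estimators based on $n$ independent intervals.

(i) For every nonempty open $\mathcal N\subset\mathcal X$ and every $\rho>1/3$,
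$$\lim_n\ \sup_{(\theta,\Gamma,g)\in\mathcal N}P\big(|\hat\theta_1-\theta_1|>n^{-\rho}\big)=1.$$

(ii) There is a dense $G_\delta$ subset of $\mathcal X$ at each point of which
$$\limsup_nP\big(|\hat\theta_1-\theta_1|>n^{-\rho}\big)=1\qquad\text{for all }\rho>1/3.$$

**Proposition 4.2.** In the models of Example 3.1 with $\operatorname{cov}Z$ nonsingular, let $\hat\theta$ maximize the product of the likelihoods (1.2) over $\Theta$ and all nondecreasing $\Gamma$ with $|\Gamma|\le B$. Then, uniformly on $\mathcal X$,
$$|\hat\theta-\theta|=O_P\big(n^{-1/3}(\log n)^{1/2}\big).$$

The minimax exponent in these models is therefore exactly $1/3$, although the information is bounded away from zero.

The mechanism is as follows. If $\Gamma$ is flat between two examinations $s<t$, their results agree. The interval reports $s$ when they are positive and $t$ when they are negative. Close re-examinations thus move negative results to later times and leave no other trace. They can conceal how much $\Gamma$ rises over a short stretch of time. If the timing of examinations within the stretch depends slightly on the covariate, this rise is confounded with $\theta$.

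### 4.2 Estimation from records

Choose $s_k\uparrow\infty$ so that
$$k\sup_{\theta,z}\{F(-s_k,\theta|z)+1-F(s_k,\theta|z)\}\to0.$$
Let $k=k_n\to\infty$ so slowly that, for large $n$, the following are at most $\log n$: the numbers $k$ and $s_k$, and the suprema on $[-s_k,s_k]\times\Theta\times\mathcal Z$ of $e^A$, $1/A$, $1/\alpha$ and the absolute first and second derivatives of $A$. These choices depend only on the core model. Put
$$m=\lfloor n/\log n\rfloor,\qquad N=\lfloor n^{11/20}\rfloor,\qquad\eta=n^{-1/20}.$$
Split the sample into parts of sizes $k,m,N,m$ and $n'=n-k-N-2m$, and use one part in each of the following steps.

1. Let $\tau_1=\min R_i$ and $\tau_2=\max L_i$. Call an examination *retained* if
$$Y_j^*=Y_j1(j\le k,\ U_1\ge\tau_1,\ U_j\le\tau_2)$$
equals one. Write $\sum^*$ for summation over the retained examinations of one subject.

2. Let $(\tilde\theta,\tilde\Gamma)$ minimize the sample sum of
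$$\sum\nolimits^*\{1(T>U_j)-e^{-\Delta V_j}\}^2$$
over $\Theta$ and all nondecreasing functions with values in $[-s_k,s_k]$. A tilde will indicate evaluation at $(\tilde\theta,\tilde\Gamma)$, except that we set $\tilde v_j=e^{\Delta\tilde V_j}-1+1/n$.

3. Let $t_1<\dots<t_p$ be the retained examination times. Let $e(t)\in\mathbb R^p$ be the unit vector indexed by the first $t_l\ge t$, or zero if there is none. Define $y_j\in\mathbb R$ and $x_j\in\mathbb R^{d-1+p}$ by
$$(y_j,x_j)=\big(\Delta\tilde{\dot A}_j,\ \Delta\{\tilde\alpha_je(U_j)\}\big),$$
so that $y_j$ is the component belonging to $\theta_1$.

4. Let $w_j(c)$ be $(y_j-c^Tx_j)/\tilde v_j$ truncated to $[-k,k]$. Starting from $c_1=0$, put
$$c_{i+1}=c_i+\eta G_i,\qquad G_i=\sum\nolimits^*w_j(c_i)x_j,$$
where $G_i$ is evaluated on the $i$th subject. Define the weight function $\bar w_j=m^{-1}\sum_{i\le m}w_j(c_i)$.

5. With $\mathbb P$ denoting the average over the last part, and $\tilde M_j=Y_j\{1-1(T>U_j)e^{\Delta\tilde V_j}\}$, set
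$$\hat\theta_1=\tilde\theta_1+\frac{\mathbb P\sum^*\bar w_j\tilde M_j}{\mathbb P\sum^*\bar w_jy_j},\qquad\hat\sigma^2=\frac{\mathbb P\sum^*\bar w_j^2\tilde v_j}{(\mathbb P\sum^*\bar w_jy_j)^2}.$$

The definitions are arbitrary when a denominator vanishes. Step 4 plays the role of the Fredholm equation in [4].

**Proposition 4.3.** Suppose that Condition 2.2 holds at $(\theta,\Gamma,Q)$. Under every sequence $(\theta_n,\Gamma_n,Q_n)\to(\theta,\Gamma,Q)$,
$$\sqrt n(\hat\theta_1-\theta_{n1})/\hat\sigma\Rightarrow W,\qquad\hat\sigma\le\sigma+o_P(1).$$
Consequently, for every loss $\ell$,
$$\limsup_nE\,\ell\big(\sqrt n(\hat\theta_1-\theta_{n1})\big)\le E\,\ell(\sigma W).$$

Together with Proposition 2.1, this shows that $E\ell(\sigma W)$ is the exact local asymptotic minimax risk for records. No moment of $K$ is needed, and the examination times may be unbounded, discrete, singular or arbitrarily close. In linear transformation models with $\operatorname{cov}Z$ nonsingular, the result applies at every point of $\mathcal X$, including the points in Proposition 4.1(ii).

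## 5. Proof of Propositions 4.1 and 4.2

### 5.1 An auxiliary lemma

**Lemma 5.1.** Let $S_{ij}\in\mathbb R^3$ for $1\le i,j\le r$, and let $O\subset\mathbb R^3$ be nonempty and open. Define
$$\mathcal V_i(\lambda)=\{x\in(\mathbb R^3)^r:\ x_i=\lambda S_{ii},\ \ x_j-\lambda S_{ij}\in O\text{ for }j\ne i\}.$$
Every $\lambda_0$ has a neighbourhood on which there are finitely supported probability measures $\pi_\lambda$, carried by $\bigcup_i\mathcal V_i(\lambda)$, whose moments of degree less than $r$ do not depend on $\lambda$.

*Proof.* Suppose that a polynomial of degree less than $r$ vanishes on $\bigcup_i\mathcal V_i(\lambda_0)$. Then it vanishes on each affine subspace $x_i=\lambda_0S_{ii}$. Write it in the blocks of variables $x_i-\lambda_0S_{ii}$. Each monomial omits some block, and survives when that block is set to zero. Hence all coefficients vanish.

It follows that there are points of $\bigcup_i\mathcal V_i(\lambda_0)$ whose evaluation functionals form a basis of the dual of this space of polynomials. Let $\pi_{\lambda_0}$ be uniform on these points.

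Move each point belonging to $\mathcal V_i(\lambda_0)$ by $(\lambda-\lambda_0)(S_{i1},\dots,S_{ir})$, which puts it in $\mathcal V_i(\lambda)$. For $\lambda$ near $\lambda_0$, the moved points still give a basis. By continuity, integration against $\pi_{\lambda_0}$ has positive coefficients in this basis. These coefficients sum to one and define $\pi_\lambda$. $\Box$

### 5.2 Proof of Proposition 4.1

We suppress $z$ in the notation. Given $z$, the intervals $(0,t]$, $(s,t]$ and $(t,\infty)$ have respective densities
$$F(t)\Big\{g_1(t)+\int g_2(t,s)\,ds\Big\},\qquad g_2(s,t)\{F(t)-F(s)\},\qquad(1-F(t))\Big\{g_1(t)+\int g_2(s,t)\,ds\Big\},\tag{5.1}$$
where $F(t)=F(\Gamma(t),\theta|z)$. The expressions in braces in the first and third terms are the densities of the first and last scheduled examinations.

**Step 1. A base point.** The set $\mathcal N$ contains a point $(\theta_0,\Gamma_0,g^0)$ with the following properties.

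* $\Gamma_0$ has a positive continuous derivative.
* For some $N_0$ and every $z$, the functions $g_1^0,g_2^0$ are constant on the intervals and squares of the grid of mesh $1/N_0$.
* $g_2^0$ vanishes on squares that touch the diagonal.
* $g_1^0$ is bounded away from $1/2$ and $2$, and $g_2^0$ is bounded away from $2$.

Indeed, any $g\in\mathcal G$ can be approximated by mixing it with $(1,0)$, averaging over a fine grid, and transferring the mass near the diagonal uniformly to $g_1$.

Fix $1/3<\rho_0<\min(\rho,1/2)$ and an integer $r>2\rho_0/(3\rho_0-1)$. Divide $[1,2]$ into *cells* of length $h\sim n^{-\rho_0}$, with $1/h$ a multiple of $N_0$. Divide each cell into $r+1$ equal *pieces*, and let $u\in[0,1)$ be relative position within a cell.

Let $\bar\Gamma$ equal, on each cell, the value of $\Gamma_0$ at its midpoint. Let $\bar F,f,\dot F$ be the values of $F$, $\partial F/\partial x$, $\partial F/\partial\theta_1$ at $(\bar\Gamma(t),\theta_0|z)$. Let $a^0,b^0$ be the first and last examination densities under $g^0$. Define
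$$\kappa(s,t)=\frac{g_2^0(s\wedge t,s\vee t)}{|\bar F(t)-\bar F(s)|},\qquad C=\frac{a^0}{\bar F}+\frac{b^0}{1-\bar F}+\int\kappa(s,t)\,ds,$$
with $0/0=0$, and let $q=(q_1,q_2,q_3)^T$, where
$$q_1=Cf,\qquad q_2=C\dot F-\int\kappa(s,t)\dot F(s)\,ds,\qquad q_3=q_2\dot F/f.$$
For each $z$, these functions are constant on cells or products of cells. They are bounded, and $q_1$ is bounded away from zero, uniformly in $n$ and $z$. Hence there is an open ball $O\subset\mathbb R^3$, independent of $n$, such that
$$0\le(r+1)\,q^Ty\le1\qquad\text{for all }y\in O\text{ and all }t,z.\tag{5.2}$$

**Step 2. The perturbations.** Let $\chi(u)$ equal $1$ on the first piece, $-1$ on the last, and $0$ elsewhere. For a small $\varepsilon>0$, put $\vartheta=\varepsilon/(r+1)$. For $1\le i\le r$, define
$$\gamma_i(u)=1\Big(u\ge\frac i{r+1}\Big)-\Big(1-\frac i{r+1}\Big),\qquad\beta_i=(\gamma_i,\ \vartheta+\varepsilon\chi\gamma_i,\ \varepsilon\vartheta\chi)^T.$$
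Since $\int\gamma_i=\int\chi=0$ and $\int\chi\gamma_i=-1/(r+1)$, we have $\int\beta_i=0$. Let $S_{ij}$ be the sum of the values of $\beta_i$ on the first $j$ pieces. Then $S_{i0}=S_{i,r+1}=0$.

Take $0<\lambda<\frac12\min\Gamma_0'$. For each cell separately, choose an index $i$ and a point $x\in\mathcal V_i(\lambda)$. Set
$$\theta=\theta_0+h\lambda\vartheta(1,0,\dots,0)^T,\qquad\Gamma=\bar\Gamma+h\lambda\gamma_i(u).$$
This $\Gamma$ is a nondecreasing step function within $O(h)$ of $\Gamma_0$. The corresponding distribution function is $F=\bar F+\delta$, with
$$\delta=h\lambda(f\gamma_i+\vartheta\dot F)+O(h^2).\tag{5.3}$$
All remainders are uniform in $t$, $z$ and the choices made in the cells.

Next put
$$\tau=\varepsilon\chi q_2\bar F(1-\bar F)/f,\qquad a=a^0+\tau,\qquad b=b^0+\tau.$$
For $s<t$ in different cells, define
$$g_2(s,t)=g_2^0(s,t)\,\frac{\bar F(t)-\bar F(s)}{F(t)-F(s)}.$$
Within a cell, define
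$$g_2(s,t)=(r+1)\,q^T(x_j-\lambda S_{ij})\qquad\text{for $s$ in piece $j$ and $t$ in piece $j+1$},\tag{5.4}$$
and $g_2=0$ for other pairs. By (5.2), the values (5.4) lie in $[0,1]$. They vanish for $j=i$, which is the only place where $\Gamma$ jumps within the cell. Thus these pairs never bracket a failure. Finally, set
$$g_1(t)=a(t)\bar F(t)/F(t)-\int g_2(t,s)\,ds=g_1^0(t)+\tau(t)+O(h).$$

**Step 3. The observed densities.** By construction, the first two densities in (5.1) are exactly
$$a\bar F\qquad\text{and}\qquad g_2^0(s,t)\{\bar F(t)-\bar F(s)\}.\tag{5.5}$$
The last examination density equals $a\bar F/F+\int g_2(s,t)\,ds-\int g_2(t,s)\,ds$. Pairs in different cells contribute
$$b^0-a^0-\int\kappa(s,t)\{\delta(t)-\delta(s)\}\,ds+O(h^2)$$
to the difference of the two integrals. Put $x_0=x_{r+1}=0$. On piece $j$, the pairs (5.4) contribute
$$\omega=h\lambda q^T\beta_i-hq^T(x_j-x_{j-1}).$$
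Multiplying by $1-F$, we find that the third density in (5.1) is
$$(1-\bar F)\Big[b-\Big(C+\frac{\varepsilon\chi q_2}f\Big)\delta+\int\kappa(s,t)\delta(s)\,ds+\omega\Big]+O(h^2).$$
Now substitute (5.3). Since $\gamma_i$ integrates to zero on each cell, $\int\kappa\delta=h\lambda\vartheta\int\kappa\dot F+O(h^2)$. The terms involving $\delta$ therefore sum to $-h\lambda q^T\beta_i+O(h^2)$, which cancels the first term of $\omega$. On piece $j$ the third density is thus
$$(1-\bar F)\big[b-hq^T(x_j-x_{j-1})\big]+O(h^2).\tag{5.6}$$

Call (5.5), together with (5.6) without its remainder, the *ideal law*. It depends on $\lambda$ and the indices $i$ only through the points $x$.

The ideal law has total mass one for each $z$. Indeed, at $x=0$ it is the law (5.1) for $\bar F$ and $(g_1^0+\tau,g_2^0)$, and the term involving $x$ integrates to zero on every cell. The sum of the masses in (5.1) is the mass of $g$. Hence $g$ has conditional mass $1+O(h^2)$, and we normalize it. For small $\varepsilon$ and large $n$, the result belongs to $\mathcal G$ and is within $O(\varepsilon+h)$ of $g^0$.

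The actual and ideal densities have ratio $1+O(h^2)$. Their $n$-fold products are therefore at total variation distance $O(\sqrt n\,h^2)=o(1)$.

Finally, replace $\Gamma$ by a smooth strictly increasing function, still within $O(h)$ of $\Gamma_0$. Since the examination times have densities, dominated convergence lets us do this with an arbitrarily small change in the law of the sample. With $\varepsilon$ fixed and small, all resulting triples lie in $\mathcal N$ for large $n$.

**Step 4. Indistinguishable mixtures.** Apply Lemma 5.1 at some $\lambda_0\in(0,\frac12\min\Gamma_0')$. For each nearby $\lambda$, draw the points $x$ independently from $\pi_\lambda$ in the different cells. We compare the mixtures of ideal laws for two values $\lambda,\lambda'$.

Only observations with $R=\infty$ depend on $x$. The probability that $R=\infty$ and $L$ lies in a given cell is $O(h)$, and does not depend on $x$. Condition on the allocation of these observations to cells and on all other observations. With probability tending to one, each cell receives $n_c\le c_1nh$ observations, for a constant $c_1$.

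The cells are conditionally independent. Within a cell, the density of $(L,Z)$ relative to its law at $x=0$ has the form $1+h\phi^Tx$, where $\phi$ is bounded and has mean zero. Put $\Sigma=E\phi\phi^T$. The squared $L_2$ distance between the two mixture densities in this cell is
$$\iint(1+h^2x^T\Sigma x')^{n_c}\,d(\pi_\lambda-\pi_{\lambda'})(x)\,d(\pi_\lambda-\pi_{\lambda'})(x').$$
In the binomial expansion, all terms of degree less than $r$ vanish by moment matching. The rest is at most
$$4\sum_{l\ge r}(c_2n_ch^2)^l/l!=O\big((nh^3)^r\big).$$
Summing over cells, the total variation distance between the mixtures is
$$O\big(h^{-1}(nh^3)^{r/2}\big)+o(1),$$
which tends to zero by the choice of $r$.

Take any $M$ distinct values of $\lambda$ near $\lambda_0$. The associated values of $\theta_1$ are separated by a positive multiple of $h$, and $h/n^{-\rho}\to\infty$. For large $n$, the $M$ events that $\hat\theta_1$ is within $n^{-\rho}$ of these values are disjoint. Since the mixtures are asymptotically equal, one event has probability at most $1/M+o(1)$ under its own mixture. The same then holds at some point in the support of that mixture. Letting $M\to\infty$ proves (i).

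**Step 5. The pointwise statement.** The law of an interval is continuous on $\mathcal X$ in total variation. Hence $P(|\hat\theta_1-\theta_1|>n^{-\rho})$ is lower semicontinuous for each $n$. For an integer $l$ and a rational $\rho>1/3$, the set
$$\bigcup_{n\ge l}\big\{(\theta,\Gamma,g):P(|\hat\theta_1-\theta_1|>n^{-\rho})>1-1/l\big\}$$
is open, and is dense by (i). Baire's theorem, applied to the intersection of these sets, proves (ii). $\Box$

### 5.3 Proof of Proposition 4.2

The maximizer does not depend on $g$, so we fix $g$ at its true value and bound the Hellinger bracketing entropy $H(\varepsilon)$ of (5.1). We use the fact that uniformly bounded monotone functions have $L_2$ bracketing entropy $O(1/\varepsilon)$ under every probability measure [18, Theorem 2.7.5]. The same bound holds for bounded sets in the variation norm.

Apart from fixed bounded factors, the square roots of the first and third densities are Lipschitz functions of $(\Gamma(t),\theta)$. That of the second is $\{\Gamma(t)-\Gamma(s)\}^{1/2}$ times a bounded Lipschitz function of $(\Gamma(s),\Gamma(t),\theta)$. It remains to bracket this last square root.

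Let $m_j(t)$ be the midpoint of the dyadic interval of length $2^{-j}$ containing $t$, and put $\varphi_j(t)=|\Gamma(t)-\Gamma(m_j(t))|^{1/2}$. If the smallest dyadic interval containing $s<t$ has length $2^{-j}$, then
$$\{\Gamma(t)-\Gamma(s)\}^{1/2}=\{\varphi_j(s)^2+\varphi_j(t)^2\}^{1/2}.$$
Lebesgue measure on these pairs has marginal densities at most $2^{-j}$. By the Cauchy–Schwarz inequality, $2^{-j/2}\varphi_j$ has uniformly bounded variation.

Let $j_0=\lceil2\log_2(1/\varepsilon)\rceil$. Bracket $2^{-j/2}\varphi_j$ to accuracy $\varepsilon/\sqrt{j_0}$ for each $j\le j_0$. The remaining pairs have measure $O(\varepsilon^2)$. This gives, uniformly in $g$,
$$H(\varepsilon)=O\big(\varepsilon^{-1}\log^{3/2}(1/\varepsilon)\big).$$

By [19, Theorem 1], there are universal positive constants $c,c',c''$ with the following property. If $\int_0^{\sqrt2\varepsilon}H^{1/2}(cu)\,du\le c'\sqrt n\varepsilon^2$, then the maximum likelihood density is within Hellinger distance $\varepsilon$ of the truth, except with probability $4e^{-c''n\varepsilon^2}$. Here we can take $\varepsilon$ to be a constant multiple of $n^{-1/3}(\log n)^{1/2}$.

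Finally, $g_1\ge1/2$. The first density in (5.1) shows that the squared Hellinger distance is at least a constant times
$$\iint\{\hat\Gamma(t)-\Gamma(t)+(\hat\theta-\theta)^Tz\}^2\,dt\,\mu(dz)\ge(\hat\theta-\theta)^T(\operatorname{cov}Z)(\hat\theta-\theta).\qquad\Box$$

## 6. Proof of Proposition 4.3

We write $C_n$ for a power of $\log n$, which may change from line to line. Expectations refer to a new subject under $(\theta_n,\Gamma_n,Q_n)$, with all fitted quantities held fixed. Bounds on fitted quantities hold with probability tending to one. By passing to subsequences, we may treat quantities from earlier steps as nonrandom sequences satisfying the bounds already proved.

To use Lemma 2.1, couple the new subject with one from the limiting model, so that their covariates and schedules agree with probability tending to one. Generate both failure times from the same uniform variable. For fixed $j$, their indicators $Y_j$ then agree with probability tending to one.

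### 6.1 The preliminary estimator

In the first part of the sample, $\min T_i\le\tau_1$ and $\tau_2\le\max T_i$. The choice of $s_k$ therefore gives $|\Gamma_n|\le s_k$ on $[\tau_1,\tau_2]$. In the limiting model, $P(R\le t)>0$ and $P(L\ge t)>0$ for almost every examination time $t$. Since $k\to\infty$, it follows that $Y_j^*-Y_j\to0$ in probability for each $j$.

The losses in step 2 are bounded by $C_n$ and have bracketing entropy at most $C_n/\varepsilon$. Their excess risk is
$$E\sum\nolimits^*\big(e^{-\Delta\tilde V_j}-e^{-\Delta V_j}\big)^2,$$
and $C_n$ times this quantity bounds the second moment of the excess loss. Under these conditions, the empirical minimizer has excess risk at most $C_nm^{-2/3}$ [18, Theorem 3.4.1 and Lemma 3.4.2]. All examinations preceding a retained one are retained, so telescoping gives
$$E\sum\nolimits^*(V_j-\tilde V_j)^2\le C_nn^{-2/3}.\tag{6.1}$$

By Helly's theorem, every subsequence of $(\tilde\theta,\tilde\Gamma)$ has a further subsequence converging pointwise to some $(\theta',\Gamma')$. Given the covariate and schedule, $Y_j=1$ has positive probability when $j\le K$. Thus (6.1) and Condition 2.2(i) imply $\theta'=\theta$. Consequently $\tilde\theta\to\theta$, and $\tilde\Gamma(U_j)\to\Gamma(U_j)$ in probability on $\{j\le K\}$.

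Put $\delta=\Gamma_n-\tilde\Gamma$. Integration along the segment between the two parameter values gives
$$V_j-\tilde V_j=(\theta_n-\tilde\theta)^T\dot A_{nj}+\alpha_{nj}\delta(U_j),$$
where the coefficients converge in probability to the limiting $\dot A_j,\alpha_j$.

Suppose that the left side of (6.1) were $o(|\theta_n-\tilde\theta|^2)$ along a subsequence. Apply Lemma 2.1 to
$$(b_n,a_n)=(\theta_n-\tilde\theta,\ \delta)/|\theta_n-\tilde\theta|$$
along a further subsequence. It gives a unit vector $b$ with $b^TIb=0$, a contradiction. Hence, with $\nu$ denoting the mean measure of the retained examination times,
$$|\theta_n-\tilde\theta|^2+\int\delta^2\,d\nu\le C_nn^{-2/3}.\tag{6.2}$$

### 6.2 The bias

Let $\bar\delta(t)=e(t)^T(\delta(t_1),\dots,\delta(t_p))^T$. We claim that
$$\sum_l\delta(t_l)^2\le C_nNn^{-2/3},\qquad\int|\delta-\bar\delta|\,d\nu\le C_n/N.\tag{6.3}$$
The first bound follows from (6.2) and Markov's inequality, since the grid comes from $N$ new subjects.

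For the second, put $s=k(\log n)^2/N$. The quantile function of $\nu$ gives at most $k/s$ intervals of mass at least $s$, such that every interval of mass above $2s$ contains one of them. The grid misses any one of these with probability at most $e^{-Ns/k}$. Thus, with probability tending to one, every interval containing no grid point has mass at most $2s$.

Between consecutive grid points, $|\delta-\bar\delta|$ is bounded by the variation of $\delta$ there. The total variation of $\delta$ on $[\tau_1,\tau_2]$ is at most $4s_k$, and $|\delta|\le2s_k$. This proves (6.3).

Let $u$ consist of the last $d-1$ coordinates of $\theta_n-\tilde\theta$, followed by $\delta(t_1),\dots,\delta(t_p)$. Then
$$|u|^2\le C_nNn^{-2/3},\qquad E\sum\nolimits^*(u^Tx_j)^2\le C_n/N.\tag{6.4}$$
Given the schedule, the covariate and $Y_j=1$, the mean of $\tilde M_j$ is $1-e^{-\Delta(V_j-\tilde V_j)}$. Define
$$\psi=\sum\nolimits^*\bar w_j\tilde M_j,\qquad D=E\sum\nolimits^*\bar w_jy_j,\qquad S^2=E\sum\nolimits^*\bar w_j^2\tilde v_j.$$
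A Taylor expansion, with (6.1)–(6.3) and $|\bar w_j|\le k$, yields
$$E\psi=D(\theta_{n1}-\tilde\theta_1)+u^TE\sum\nolimits^*\bar w_jx_j+O(C_n/N).\tag{6.5}$$

The recursion in step 4 controls the middle term. We have
$$|c_{i+1}|^2=|c_i|^2+2\eta c_i^TG_i+\eta^2|G_i|^2,\qquad|G_i|\le C_n.$$
Since $w_j(c)$ has the sign of $y_j-c^Tx_j$, we also have $c_i^TG_i\le\sum^*w_j(c_i)y_j\le C_n$. Summation gives
$$|c_{m+1}|^2\le C_n\eta m,\qquad\frac2m\sum_ic_i^TG_i\ge-C_n\eta.\tag{6.6}$$

The middle term of (6.5) is the average of the conditional means of $u^TG_i$ given the preceding subjects. By (6.4) and the martingale variance bound, it differs from
$$\frac1m\sum_iu^TG_i=\frac{u^Tc_{m+1}}{\eta m}$$
by at most $C_n(mN)^{-1/2}$. By (6.4) and (6.6), the last display is bounded in absolute value by
$$C_n\{Nn^{-2/3}/(\eta m)\}^{1/2}\le C_nn^{-8/15}.$$
We conclude that
$$E\psi=D(\theta_{n1}-\tilde\theta_1)+O(C_nn^{-8/15}).\tag{6.7}$$

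### 6.3 The variance and the limit law

Define
$$H(c)=\sum\nolimits^*\{2w_j(c)(y_j-c^Tx_j)-\tilde v_jw_j(c)^2\}\ge0,$$
and let $H_i$ denote its value on the $i$th subject of step 4. On that subject,
$$\sum\nolimits^*\{2w_j(c_i)y_j-\tilde v_jw_j(c_i)^2\}=H_i(c_i)+2c_i^TG_i.$$
The left side is bounded by $C_n$ and is concave in the weights. Jensen's inequality, (6.6), and two applications of the martingale variance bound give
$$2D-S^2\ge\frac1m\sum_i\min\{H_i(c_i),k\}-o_P(1)\ge\inf_cE\min\{H(c),k\}-o_P(1).\tag{6.8}$$

We show that the lower limit of the infimum is at least $\sigma^{-2}$. For any sequence of vectors $c$, the variables $y_j-c^Tx_j$ have the form $\xi_{nj}$ of Lemma 2.1, with $b_{n1}=1$. The $j$th term of $H(c)$ equals $\xi_{nj}^2/\tilde v_j$ if the weight is not truncated. Otherwise it is at least $k^2\tilde v_j$, which tends to infinity in probability. So for fixed $r$, with probability tending to one,
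$$\min\{H(c),k\}\ge\min\Big(r,\sum_{j\le r}Y_j^*\xi_{nj}^2/\tilde v_j\Big).$$

Along a subsequence on which $b_n\to b$, Lemma 2.1 gives the lower bound $b^TIb\ge\sigma^{-2}$. If instead $|b_n|\to\infty$, scale $(b_n,a_n)$ down so that $|b_n|$ equals any fixed number. This decreases the right side, and positive definiteness of $I$ gives an arbitrarily large lower bound.

Thus (6.8) implies $2D-S^2\ge\sigma^{-2}-o_P(1)$. Since $D^2/S^2\ge2D-S^2$, we obtain
$$D\ge\tfrac12\sigma^{-2}-o_P(1),\qquad S^2/D^2\le\sigma^2+o_P(1).\tag{6.9}$$

The bounds on the core model give $|y_j|\le C_n\tilde v_j$ for retained examinations. By the Cauchy–Schwarz inequality, $D^2\le C_nS^2$, and hence $S^2\ge1/C_n$. From (6.1), (6.7) and the martingale identities of Section 2.1,
$$\operatorname{var}\psi=S^2+O(C_nn^{-1/3}).$$
The two empirical averages in the definition of $\hat\sigma^2$ differ from $S^2$ and $D$ by at most $C_nn^{-1/2}$. Therefore $\hat\sigma/(S/D)\to1$ in probability, and (6.2) and (6.7) give
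$$\hat\theta_1-\theta_{n1}=\frac{\mathbb P\psi-E\psi+O(C_nn^{-8/15})}{D\{1+o_P(1)\}}.$$

Conditionally on the first four parts of the sample, $\mathbb P\psi$ is an average of $n'\sim n$ independent variables bounded by $C_n$. Lyapunov's theorem now gives
$$\sqrt n(\hat\theta_1-\theta_{n1})/\hat\sigma\Rightarrow W.$$
The bound on $\hat\sigma$ follows from (6.9). The bound on the risk follows from these two statements, because $\ell$ is bounded, continuous and nondecreasing in $|x|$. $\Box$
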